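\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\iml}{|\mathrm{Im}\,\lambda|}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{alg}{Algorithm}
\newtheorem{ip}{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The Hochstadt-Lieberman problem with the potential given on an arbitrary set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a Sturm-Liouville potential on $(0,1)$ from one spectrum and from the values of the potential on a set $E$. The first main result is the converse of the Hochstadt-Lieberman theorem: a closed set $E$ guarantees uniqueness only if it contains $[0,1/2]$ or $[1/2,1]$. Namely, for any two intervals in different halves of $(0,1)$, however short, we construct distinct isospectral potentials which coincide outside these intervals. The second result is that every analytic potential, and a Baire generic potential from $L_2$, is determined by one spectrum and by its values in arbitrarily small neighborhoods of the two endpoints. Both results hold for all separated self-adjoint boundary conditions.

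\vspace{1cm}

{\large\bf 1. Introduction}

\bigskip

The subject of this paper is the following question: on which part of the interval does one have to know a Sturm-Liouville potential in order to recover the rest from a single spectrum? Denote by $L(q)$ the boundary value problem for the equation
\begin{equation}\label{eqv}
  -y''+q(x)y=\la^2 y,\quad 0<x<1,
\end{equation}
under the conditions
\begin{equation}\label{bc}
  \al_1y'(0)-h_1y(0)=0,\qquad \al_2y'(1)+h_2y(1)=0.
\end{equation}
The {\it potential} $q\in L_2(0,1)$ is real. For each $j=1,2$, either $\al_j=1$ and $h_j\in\mathbb R$, or $\al_j=0$ and $h_j=1$ (the Dirichlet condition). The conditions \eqref{bc} are arbitrary but fixed throughout the paper. The eigenvalues of $L(q)$ are denoted by $\la_0^2<\la_1^2<\dots$, and potentials with the same eigenvalues are called {\it isospectral}.

Classical inverse spectral theory recovers $q$ from two spectra, or from one spectrum and the weight numbers (see the monographs \cite{Mar86,PT87,FY01}). Hochstadt and Lieberman \cite{HL78} showed that one spectrum is enough if $q$ is given on one of the halves of $(0,1)$. Their theorem is usually read as saying that one spectrum carries half of the information about the potential.

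This result started the theory of {\it partial} inverse problems. The balance between the length of the known subinterval and the number of required eigenvalues was found by del Rio, Gesztesy and Simon \cite{DGS97,GS00} and by Horv\'ath \cite{Hor05}. Existence of a solution was studied in \cite{Sakh01,HM04}, and uniform stability in \cite{Bond24}. For operators with a discontinuity, uniqueness is due to Hald \cite{Hald84}, and local solvability and stability are due to Yang and Bondarenko \cite{YB19} (see also \cite{XYB24}).

In all these results, the known subinterval is adjacent to an endpoint. Much less is known for other sets. The standard obstruction is reflection: under symmetric boundary conditions, $q(x)$ and $q(1-x)$ are isospectral, so uniqueness fails when the unknown region overlaps with its mirror image (see \cite{GS00,MP19}). The work closest to ours is that of Makarov and Poltoratski \cite{MP19} (see also the survey \cite{MPZ26}) on the {\it three-interval} problem, in which $q$ is given on $(0,a)\cup(b,1)$. They described the pairs of operators with the same data and gave an example of an operator, spectrally close to a symmetric one, which is determined uniquely. They also asked which operators are determined uniquely, and regarded three intervals as a model for more general sets. We consider the general problem.

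\begin{ip}\label{ip:1}
Let $E\subset[0,1]$. Given the eigenvalues $\{\la_n^2\}_{n\ge0}$ and the values $q(x)$ for $x\in E$, find $q$ on $(0,1)$.
\end{ip}

Linearization at $q=0$ suggests that the solution is unique whenever $E$ and its mirror image cover $[0,1]$. Our first theorem shows that this is false, even if the measure of $E$ is arbitrarily close to $1$.

\begin{thm}\label{thm:non}
Let $0<\xi<1/2<\zeta<1$ and $k\in\mathbb N$, and let $U$ be any neighborhood of the two-point set $\{\xi,\zeta\}$. Then there exist distinct isospectral potentials $q,\tilde q\in C^k[0,1]$ such that $q=\tilde q$ outside $U$.
\end{thm}

Together with the Hochstadt-Lieberman theorem, this gives a complete description of the uniqueness sets.

\begin{cor}\label{cor:sets}
Let $E$ be any subset of $[0,1]$. Inverse Problem~\ref{ip:1} has at most one solution in $C[0,1]$ for all data if and only if the closure of $E$ contains $[0,1/2]$ or $[1/2,1]$. The same criterion holds in $C^k[0,1]$, $k\in\mathbb N$, and, for closed $E$, in $L_2(0,1)$.
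\end{cor}

Indeed, if the closure of $E$ contains neither half, then its complement is a neighborhood of some points $\xi\in(0,1/2)$ and $\zeta\in(1/2,1)$.

For a typical potential, the situation is the opposite one. Let us say that $q$ is {\it determined from the endpoints} if, for every $a>0$, it is the only potential in $L_2(0,1)$ which is isospectral to $q$ and coincides with $q$ a.e. on $(0,a)\cup(1-a,1)$.

\begin{thm}\label{thm:gen}
Every potential which is real-analytic on the closed interval $[0,1]$ is determined from the endpoints. The potentials determined from the endpoints form a dense $G_\de$-set in $L_2(0,1)$.
\end{thm}

The competing potential in Theorem~\ref{thm:gen} is not assumed to be smooth or close to $q$. Analyticity cannot be replaced by $C^\iy$-smoothness, because of the reflection example. In comparison with \cite{MP19}, Theorem~\ref{thm:gen} shows that uniqueness in the three-interval problem with the full spectrum is the generic case, although it does not describe all uniquely determined operators. We also leave open the criterion in $L_2(0,1)$ for measurable sets $E$ which are not closed.

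The proof of Theorem~\ref{thm:non} starts from a deep and narrow reflectionless well (a soliton) placed at $\xi$. It is well known that a change of the lowest weight number moves such a well and preserves the spectrum. After the well is moved to $\zeta$, the two potentials differ outside $U$ by exponentially small tails. The difficulty is to remove these tails exactly, which is impossible if $\xi$ and $\zeta$ lie in the same half. We do this by a fixed point argument, whose key step is division with remainder by $\cos\la(2\zeta-1)$. Theorem~\ref{thm:gen} is obtained by adding two sum rules, one for each endpoint, so as to get a sum of squares.

The plan is as follows. In Section~2, coincidence of isospectral potentials near the endpoints is expressed through the weight numbers. Theorem~\ref{thm:non} is proved in Section~3. Section~4 contains the proof of Theorem~\ref{thm:gen} and ends with an example.

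\bigskip

{\large\bf 2. Isospectral potentials}

\bigskip

This section contains a necessary condition and a sufficient condition for isospectral potentials to coincide near the endpoints. Both are variants of the spectral gap description in \cite{MP19}. We prove them in the form needed below.

Let $\vv(x,\la)$ and $\psi(x,\la)$ solve \eqref{eqv} with
$$
 \vv(0,\la)=\al_1,\quad \vv'(0,\la)=h_1,\qquad \psi(1,\la)=\al_2,\quad \psi'(1,\la)=-h_2 .
$$
The characteristic function is $\Delta=\psi\vv'-\psi'\vv$. We take $\la_n$ in $[0,\iy)$ or in $i(0,\iy)$, and put $\rho=1+|\la|$, $\rho_n=1+|\la_n|$, $\vv_n=\vv(\cdot,\la_n)$, $\psi_n=\psi(\cdot,\la_n)$. Then $\psi_n=b_n\vv_n$ with real $b_n\ne0$. Let $\dot\Delta_n$ be the derivative of $\Delta$ with respect to $\la^2$ at $\la_n^2$. Since $\dot\Delta_n=-\int_0^1\vv_n\psi_n\,dx$, the {\it weight numbers} are equal to
\begin{equation}\label{weights}
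 \ga_{n1}:=\|\vv_n\|_{L_2}^{-2}=-\frac{b_n}{\dot\Delta_n},\qquad
 \ga_{n2}:=\|\psi_n\|_{L_2}^{-2}=-\frac{1}{b_n\dot\Delta_n}.
\end{equation}
The normalized eigenfunctions are $g_n=\ga_{n2}^{1/2}\psi_n$.

We use the following standard facts (see \cite{Mar86,FY01}). The difference $\la_n-\pi n$ has a limit depending only on $\al_1,\al_2$. The numbers $\ga_{nj}\rho_n^{2\al_j-2}$ lie between two positive constants. Isospectral potentials have the same function $\Delta$. Furthermore,
$$
 |\vv|+\rho^{-1}|\vv'|\le Ce^{x\iml},\qquad |\psi|+\rho^{-1}|\psi'|\le Ce^{(1-x)\iml},
$$
and $|\Delta|\ge c\rho^{-1}e^{\iml}$ on a sequence of circles centered at $0$ with radii tending to infinity. Hence, by the residue theorem in the $\la^2$-plane,
\begin{equation}\label{res}
 \sum_{n=0}^\iy\frac{F(\la_n)}{\dot\Delta_n}=0
\end{equation}
for every even entire function $F$ which is $O(\rho^{-4}e^{\iml})$ on these circles.

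Denote by $\mathcal S_a$ the class of even entire functions which are $O(\rho^{-N}e^{a\iml})$ for every $N$. For $\de>0$, fix an even nonnegative $C^\iy$-function with support in $[-\de/2,\de/2]$ and integral $1$, and let $\Omega$ be the square of its Fourier transform. Then
\begin{equation}\label{Omega}
 \Omega\in\mathcal S_\de,\qquad \Omega(0)=1,\qquad 0\le\Omega\le1\ \text{on }\mathbb R,\qquad \Omega\ge1\ \text{on } i\mathbb R.
\end{equation}
Objects related to $\tilde q$ are marked with a tilde.

\begin{lem}\label{lem:sum}
Let $q$ and $\tilde q$ be isospectral and coincide on $(0,a)\cup(1-a,1)$. Define $c_n$, $d_n$ by $\tilde\ga_{n1}=(1+c_n)\ga_{n1}$ and $\tilde\ga_{n2}=(1+d_n)\ga_{n2}$. Then
\begin{equation}\label{cd}
 (1+c_n)(1+d_n)=1,
\end{equation}
and
\begin{equation}\label{sumrule}
 \sum_{n=0}^\iy F(\la_n)\ga_{n1}c_n=0,\qquad \sum_{n=0}^\iy F(\la_n)\ga_{n2}d_n=0,\qquad F\in\mathcal S_{2a}.
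\end{equation}
\end{lem}

\begin{proof}
Relation \eqref{cd} follows from \eqref{weights} and $\tilde\Delta=\Delta$. Let $y$ be a solution of \eqref{eqv} with initial data at $0$ independent of $\la$ and such that $y\vv'-y'\vv=1$. Then $\psi=\Delta y+b(\la)\vv$, where $b$ is even and entire, and $b(\la_n)=b_n$. On $[0,a]$ the solutions $y$ and $\vv$ are the same for both potentials. Therefore
$$
 \Delta\cdot(\tilde b-b)=(\psi\tilde\psi'-\psi'\tilde\psi)\big|_{x=a}=O\bigl(\rho e^{(2-2a)\iml}\bigr).
$$
So \eqref{res} applies to $F\cdot(\tilde b-b)$, which gives the first equality in \eqref{sumrule}. The second one follows by the change $x\mapsto1-x$.
\end{proof}

The next lemma uses the classical Gelfand-Levitan formula for isospectral deformations (see \cite{PT87,JL97}).

\begin{lem}\label{lem:iso}
Let $q\in W_2^k(0,1)$. Let the numbers $c_n,d_n>-1$ satisfy \eqref{cd} and be $O(\rho_n^{-N})$ for every $N$. Then the function
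\begin{equation}\label{tau}
 \tau(x):=\det\Bigl(\de_{nl}+d_n\int_x^1g_ng_l\,dt\Bigr)_{n,l\ge0}
\end{equation}
is positive and belongs to $W_2^{k+3}(0,1)$. Suppose in addition that
\begin{equation}\label{main}
 b_nc_n=A(\la_n),\qquad d_n=b_nB(\la_n),\qquad n\ge0,
\end{equation}
where $A\in\mathcal S_{1-2x_1}$, $B\in\mathcal S_{2x_2-1}$ and $0<x_1<1/2<x_2<1$. Then $\tau$ is constant on $[0,x_1]$ and on $[x_2,1]$, and the potential $\tilde q:=q-2(\ln\tau)''$ is isospectral to $q$.
\end{lem}

\begin{proof}
The norms of $g_n$ in $W_2^{k+2}$ grow at most polynomially. This gives the smoothness of $\tau$ and justifies the differentiations below. Consider the trace class operators $\mathcal C=\sum c_n(\cdot,g_n)g_n$ and $\mathcal D=\sum d_n(\cdot,g_n)g_n$ in $L_2(0,1)$, and the orthogonal projection $P_x$ onto $L_2(0,x)$. By \eqref{cd}, $I+\mathcal CP_x=(I+\mathcal C)(I+\mathcal D(I-P_x))$. Hence
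$$
 \tau(x)=\det\bigl(I+(I-P_x)\mathcal D(I-P_x)\bigr)=\frac{\det(I+P_x\mathcal CP_x)}{\det(I+\mathcal C)}>0 .
$$
From \eqref{weights}, \eqref{main} and \eqref{res} we get
\begin{equation}\label{kernels}
\begin{aligned}
 \sum_n c_ng_n(x)g_n(t)&=-\sum_n\frac{A(\la_n)\vv_n(x)\vv_n(t)}{\dot\Delta_n}=0,\qquad x,t\le x_1,\\
 \sum_n d_ng_n(x)g_n(t)&=-\sum_n\frac{B(\la_n)\psi_n(x)\psi_n(t)}{\dot\Delta_n}=0,\qquad x,t\ge x_2.
\end{aligned}
\end{equation}
Thus $\tau$ is constant on the two end intervals.

Introduce the column $g=(g_n)$ and the matrices $\Gamma(x)=\int_0^xgg^Tdt$, $\mathbf C=\mathrm{diag}(c_n)$, $\mathbf M=\mathrm{diag}(\la_n^2)$. Since $\det(I+\Gamma\mathbf C)=\det(I+\mathcal CP_x)\ne0$, the system $(I+\Gamma\mathbf C)y=g$ has a unique solution $y=(y_n(x))$ of polynomial growth in $n$, and $g^T\mathbf Cy=(\ln\tau)'$. Differentiate the system twice and use the identities $g''=(q-\mathbf M)g$ and $\mathbf M\Gamma-\Gamma\mathbf M=g(g')^T-g'g^T$. The result is
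$$
 (I+\Gamma\mathbf C)(y''+\mathbf My)=\bigl(q-2(g^T\mathbf Cy)'\bigr)g=\tilde qg .
$$
So $-y_n''+\tilde qy_n=\la_n^2y_n$. By \eqref{kernels}, the system is solved by $y_n=g_n$ on $[0,x_1]$ and by $y_n=g_n/(1+c_n)$ on $[x_2,1]$. Therefore every $\la_n^2$ is an eigenvalue of $L(\tilde q)$. The eigenvalue asymptotics show that there are no others.
\end{proof}

We refer to \eqref{main} as the {\it main equations}. They control the two end intervals only. The interval between $\xi$ and $\zeta$ will require a separate argument.

\bigskip

{\large\bf 3. Non-uniqueness}

\bigskip

Here we prove Theorem~\ref{thm:non}. After the change $x\mapsto1-x$, if necessary, we have $\xi+\zeta\le1$. Put
$$
 s=2\zeta-1,\qquad \sigma=1-2\xi,\qquad\text{so that}\quad 0<s\le\sigma<1 .
$$
Fix an integer $m$ with $2m>k$. Fix $\de>0$ such that $10\de<\min\{\xi,1-\zeta,s\}$ and $U$ contains the closed $3\de$-neighborhoods of $\xi$ and $\zeta$. Denote
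$$
 J=[\xi+2\de,\zeta-\de],\qquad J_0=[\xi+3\de,\zeta-2\de],\qquad \nu=2m+2-2\al_2 .
$$

The construction depends on a parameter $\ka$, which is always assumed to be sufficiently large. In this section, $C$ and $c$ are positive constants independent of $\ka$, $n$, $x$, $\la$ and of the pair $(u,p)$ introduced below. A quantity is called {\it negligible} if its absolute value (or norm) does not exceed $Ce^{-c\ka}$. We write $\|\cdot\|_j$ for the norm of $W_2^j$, and set $r=e^{-\sqrt\ka}$. Thus $\ka^Cr\to0$, while negligible quantities are $o(r^2)$.

Let $\mathbb K$ be the set of pairs of real functions $(u,p)$ on $[0,1]$ such that
$$
 \supp u\subset J,\quad \|u\|_{2m+4}\le r^2,\qquad
 \supp p\subset[\zeta-\de/2,\,1-\de/2],\quad \|p\|_{2m}\le r .
$$
Fix a smooth function $0\le\chi\le1$, supported in $[\xi-\de,\xi+\de]$ and equal to $1$ for $|x-\xi|\le\de/2$. For $(u,p)\in\mathbb K$, define
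\begin{gather}\nonumber
 V_0=-\frac{2\ka^2}{\cosh^2\ka(x-\xi)},\qquad V=\chi V_0,\\ \nonumber
 \theta_*=e^{-2\ka x+u},\qquad \psi_*=\sqrt{-\theta_*'},\qquad p_u=\frac{\psi_*''}{\psi_*}-\ka^2,\\ \label{defq}
 q=V+p_u+p .
\end{gather}
We have
$$
 w_*:=\frac{\psi_*'}{\psi_*}=-\ka+\frac{u'}2-\frac{u''}{2(2\ka-u')},\qquad p_u=w_*'+w_*^2-\ka^2 .
$$
Hence $\supp p_u\subset J$ and $\|p_u\|_{2m+1}\le C\ka r^2$. The three terms in \eqref{defq} have disjoint supports, and $|q-V_0|\le Cr$. From now on the notation of Section~2 refers to this $q$. The solution $\psi$ for the zero potential is
$$
 \Psi(x,\la)=\al_2\cos\la(1-x)+h_2\frac{\sin\la(1-x)}{\la}.
$$

\begin{lem}\label{lem:est}
(i) We have $\la_0=i\ka_0$, where $\ka_0-\ka$ is negligible, and $\la_1^2\ge-C_0$ with a constant $C_0$. Every interval of length $1$ contains at most $C\ka$ of the numbers $\rho_n$.

(ii) For real $\la^2\ge-C_0$,
\begin{align}\label{psi1}
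 \rho|\psi|+|\psi'|&\le\ka^C\rho^{\al_2},&& 0\le x\le1,\\ \label{psi2}
 \rho|\psi-\Psi|+|\psi'-\Psi'|&\le Cr\rho^{\al_2-1},&& \xi+\de\le x\le1 .
\end{align}
In particular, $|b_n|\le\ka^C\rho_n$ and $\|\psi_n\|_{L_2}\ge c\rho_n^{\al_2-1}$ for $n\ge1$.

(iii) We have $|\dot\Delta_0|\le Ce^{\ka}$ and $0<b_0\le C\ka e^{\ka(\sigma+2\de)}$.
\end{lem}

\begin{proof}
(i) The function $T=\tanh\ka(x-\xi)$ satisfies $T''=V_0T$. For real $y\in W_2^1(0,1)$ with $y(\xi)=0$, this gives
$$
 \int_0^1(y'^2+V_0y^2)\,dx=\int_0^1\Bigl(y'-\frac{T'}{T}y\Bigr)^2dx+\frac{T'}{T}y^2\Big|_0^1
 \ge\frac12\int_{|x-\xi|\ge\de}y'^2\,dx-\|y\|_{L_2}^2 .
$$
The last integral absorbs the boundary terms of the quadratic form of $L(q)$, up to $C\|y\|_{L_2}^2$. So the form is bounded below by $-C_0\|y\|^2_{L_2}$ on a subspace of codimension one, and $\la_1^2\ge-C_0$.

The function $y=\chi/\cosh\ka(x-\xi)$ has norm at least $c\ka^{-1/2}$, and $-y''+qy+\ka^2y$ is negligible. So there is an eigenvalue at a negligible distance from $-\ka^2$, and it can only be $\la_0^2$. Finally, $|q|\le3\ka^2$, so $|\la_n|$ differs from its value for the zero potential by at most $2\ka$.

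(ii) If $-y''=\la^2y$, then $z=y'-\ka Ty$ satisfies $-z''+V_0z=\la^2z$, and
$$
 \begin{pmatrix}\rho z\\ z'\end{pmatrix}=
 \begin{pmatrix}-\ka T&\rho\\ -\rho^{-1}(\la^2+\ka^2-\ka^2T^2)&-\ka T\end{pmatrix}
 \begin{pmatrix}\rho y\\ y'\end{pmatrix}.
$$
This matrix has norm at most $C\ka^2\rho$ and determinant $\la^2+\ka^2\ge c\rho^2$. In these coordinates the transfer matrices of the zero potential are bounded, so those of $V_0$ between any two points of $[0,1]$ are $O(\ka^4)$. Since $\ka^4|q-V_0|\le1$, Gronwall's inequality gives \eqref{psi1}. It also gives \eqref{psi2}, because $|q|\le Cr$ on $[\xi+\de,1]$.

(iii) Since $\|q\|_{L_1}\le5\ka$, Gronwall's inequality yields $|\vv_0|\le Ce^{\ka x}$ and $|\psi_0|\le Ce^{\ka(1-x)}$. This bounds $\dot\Delta_0$. Both eigenfunctions are positive in $(0,1)$. As $q=0$ on $[0,\xi-\de]$, we have $\vv_0(\xi-\de)\ge c\ka^{-1}e^{\ka(\xi-\de)}$. It remains to evaluate $b_0=\psi_0/\vv_0$ at $\xi-\de$.
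\end{proof}

We satisfy the second main equation by definition. Put
\begin{gather}\nonumber
 N_j(\la)=h_j^2+\al_j\la^2,\quad j=1,2,\qquad \eps=(-1)^{\al_1}e^{-\de\ka},\\ \label{defB}
 B(\la)=\eps\,\Omega(\la)N_1(\la)\cos\la s,\qquad d_n=b_nB(\la_n),\qquad c_n=-\frac{d_n}{1+d_n}.
\end{gather}
Then $B\in\mathcal S_{s+\de}$. By \eqref{Omega} and Lemma~\ref{lem:est}, for every $N$,
\begin{equation}\label{estd}
 B(\la_0)\ge ce^{\ka(s-\de)},\qquad d_0>0,\qquad |d_n|\le C_Ne^{-\de\ka/2}\rho_n^{-N},\quad n\ge1 .
\end{equation}
In particular, $|c_0|<1$, and \eqref{tau} defines a positive function $\tau$. We first study it on the middle interval.

\begin{lem}\label{lem:mid}
On $J$ we have $\ln\tau=\mathrm{const}-2\ka x+u+\mathcal E$, where $\mathcal E(\xi+2\de)=0$ and $\mathcal E$ is negligible in $W_2^{2m+4}(J)$.
\end{lem}

\begin{proof}
Put $\theta(x)=\int_x^1\psi_0^2\,dt$. We compare $\theta$ with $\theta_*$, and then $\tau$ with $\theta$.

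Since $|q|\le1$ on $[\xi+\de,1]$, the Volterra equation for $\psi_0$ gives $\psi_0\le C\ka^{\al_2-1}e^{\ka(1-x)}$ on this interval, and
\begin{equation}\label{ground}
 \psi_0\ge c\ka^{\al_2-1}e^{\ka(1-x)},\qquad w:=\psi_0'/\psi_0=-\ka+O(1),\qquad \xi+\de\le x\le\zeta .
\end{equation}
On $[\xi+\de,\zeta-\de/2]$ we have $q=p_u$. So $z=w-w_*$ satisfies there
$$
 z'+(2w_*+z)z=\ka_0^2-\ka^2,\qquad z=O(1),\qquad 2w_*+z\le-\ka .
$$
Integrating from $\zeta-\de/2$ to the left, we see that $z$ is uniformly negligible on $J_1=[\xi+2\de,\zeta-3\de/4]$. Differentiation of the equation shows that $z$ is negligible in $W_2^{2m+2}(J_1)$. Consequently, $\psi_0^2=a_*\psi_*^2(1+\eta)$, where $a_*>0$ does not depend on $x$ and $\eta$ is negligible in $W_2^{2m+3}(J_1)$.

Extend $u$ by zero, so that $\theta_*(x)=\int_x^\iy\psi_*^2\,dt$. For $x\in J$, the region $t>\zeta-3\de/4$ contributes a negligible fraction to each of the integrals $\theta(x)$ and $\theta_*(x)$. Hence $v:=\theta/(a_*\theta_*)-1$ is uniformly negligible on $J$. The equation $v'=(2\ka-u')(v-\eta)$ shows that $v$ is negligible in $W_2^{2m+4}(J)$. Thus
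\begin{equation}\label{lntheta}
 \ln\theta=\ln a_*-2\ka x+u+\ln(1+v).
\end{equation}
In particular, the function $\omega:=\psi_0/\sqrt\theta$ satisfies $\omega^2=-(\ln\theta)'=2\ka+o(1)$, and its norm in $W_2^{2m+3}(J)$ is at most $\ka^C$.

Now separate the index $0$ in \eqref{tau}. Put $D=d_0\ga_{02}=B(\la_0)/|\dot\Delta_0|$ and
$$
 f=\bigl(|d_n|^{1/2}g_n\bigr)_{n\ge1},\quad S=\mathrm{diag}(\mathrm{sign}\,d_n)_{n\ge1},\quad
 M=\int_x^1ff^Tdt,\quad Z=\frac1{\sqrt\theta}\int_x^1\psi_0f\,dt .
$$
The Schur complement formula gives
\begin{equation}\label{schur}
 \tau=D\theta\,\det(I+SM)\Bigl(1+\frac1{D\theta}-Z^T(I+SM)^{-1}SZ\Bigr).
\end{equation}
By Lemma~\ref{lem:est} and equation \eqref{eqv} with $q=p_u$, the norm of $g_n$ in $W_2^{2m+3}(J)$ is at most $(\ka\rho_n)^C$ for $n\ge1$. By \eqref{estd}, the $l_2$-valued function $f$ is therefore negligible in $W_2^{2m+3}(J)$ and in $L_2(0,1)$. Hence $M$ is negligible in $W_2^{2m+4}(J)$ as a function with values in the trace class. The relations
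$$
 \|Z(x)\|_{l_2}\le\|f\|_{L_2},\qquad Z'=-\omega f+\tfrac12\omega^2Z
$$
show that $Z$ is negligible in $W_2^{2m+4}(J)$ too. Finally, \eqref{estd}, \eqref{ground} and Lemma~\ref{lem:est}(iii) give
$$
 D\theta(x)\ge\ka^{-C}e^{\ka(s-\de)-\ka+2\ka(1-x)}\ge\ka^{-C}e^{\de\ka},\qquad x\in J .
$$
The logarithmic derivative of $1/(D\theta)$ is $\omega^2$, so this function is also negligible in $W_2^{2m+4}(J)$. The lemma follows from \eqref{lntheta} and \eqref{schur}.
\end{proof}

We turn to the first main equation. By \eqref{defB},
\begin{equation}\label{bncn}
 b_nc_n=-\eps\,\Omega(\la_n)\,\frac{b_n^2N_1(\la_n)}{1+d_n}\,\cos\la_ns .
\end{equation}
The next lemma shows that the fraction here depends on $p$ mainly through the linear expression
$$
 H[p](\la):=-\int_0^1p(x)\bigl(\Psi^2(x,\la)\bigr)'\,dx .
$$

\begin{lem}\label{lem:en}
For $n\ge1$,
\begin{equation}\label{en}
 \frac{b_n^2N_1(\la_n)}{1+d_n}=N_2(\la_n)+H[p](\la_n)+e_n,\qquad |e_n|\le\ka^Cr^2\rho_n^{-\nu}.
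\end{equation}
\end{lem}

\begin{proof}
Put $\la=\la_n$, $Y=\psi_n^2$ and $X=\Psi^2(\cdot,\la_n)$. Integration of the identity $(\psi_n'^2+\la^2\psi_n^2)'=qY'$ gives $b_n^2N_1=N_2-\int_0^1qY'dx$. Hence
\begin{equation}\label{four}
 e_n=b_n^2N_1(\la_n)c_n-\int_0^1VY'dx-\int_0^1p_uY'dx-\int_0^1p\,(Y-X)'dx .
\end{equation}
The first term admits the required bound by \eqref{estd}. For the others, note that \eqref{psi1} and \eqref{psi2} imply
$$
 |Y|\le\ka^C\rho^{2\al_2-2}\ \text{ on }[0,1],\qquad |(Y-X)'|\le Cr\rho^{2\al_2-2}\ \text{ on }[\xi+\de,1].
$$

The square of a solution of \eqref{eqv} satisfies $\mathcal KY=4\la^2Y'$, where
\begin{equation}\label{K}
 \mathcal K=-\frac{d^3}{dx^3}+4q\frac d{dx}+2q'
\end{equation}
is formally skew-symmetric. Recall the Lenard recursion (see \cite[Section~1.2]{GH03}): there are universal differential polynomials $\mathcal L_j[q]$ such that $\mathcal L_0=q$ and $\mathcal L_{j+1}'=\mathcal K\mathcal L_j$. The difference $\mathcal L_j[q]-(-1)^jq^{(2j)}$ is a polynomial in $q,\dots,q^{(2j-2)}$ without constant and linear terms. Each of the functions $f=V,p_u,p$ coincides with $q$ near its support, which lies inside $(0,1)$. So integration by parts gives
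$$
 (4\la^2)^j\int_0^1fY'dx=\int_0^1\mathcal L_j[f]\,Y'dx,\qquad 0\le j\le m .
$$
Using also $X'''=-4\la^2X'$, we get
\begin{align*}
 (4\la^2)^m\int_0^1p_uY'dx&=-\int_0^1\mathcal L_m[p_u]'\,Y\,dx,\\
 (4\la^2)^m\int_0^1p\,(Y-X)'dx&=(-1)^m\int_0^1p^{(2m)}(Y-X)'dx-\int_0^1\bigl(\mathcal L_m[p]-(-1)^mp^{(2m)}\bigr)'Y\,dx .
\end{align*}
Both right-hand sides are bounded by $\ka^Cr^2\rho^{2\al_2-2}$. This estimates the last two terms in \eqref{four} for $|\la|\ge1$. For $|\la|<1$ they are bounded by $\ka^Cr^2$ directly.

For the exact soliton, $\mathcal L_1[V_0]=-V_0''+3V_0^2=-4\ka^2V_0$. The recursion and the decay at infinity then give $\mathcal L_j[V_0]=(-4\ka^2)^jV_0$. Consequently, $\mathcal L_{j+1}[V]+4\ka^2\mathcal L_j[V]$ vanishes for $|x-\xi|\le\de/2$. Elsewhere it is negligible together with its derivative. It remains to apply the identity
$$
 4(\la^2+\ka^2)(4\la^2)^j\int_0^1VY'dx=-\int_0^1\bigl(\mathcal L_{j+1}[V]+4\ka^2\mathcal L_j[V]\bigr)'Y\,dx
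$$
with $j=m-1$ for $|\la|\ge1$, and with $j=0$ for $|\la|<1$.
\end{proof}

Denote by $\mathcal G$ the space of even entire functions $G$ of exponential type at most $1+\de$, real on $\mathbb R$, with the finite norm $\|G\|_{\mathcal G}=\|\rho^{\nu-1}G\|_{L_2(\mathbb R)}$. We interpolate the errors in \eqref{en} by the function
\begin{equation}\label{defG}
 G(\la)=\sum_{n=1}^\iy e_n\cos(\la_ns)\,\Pi_n(\la)\,\frac{\Omega(\la-\la_n)+\Omega(\la+\la_n)}{1+\Omega(2\la_n)},
\end{equation}
where $\Pi_n(\la)=\ga_{n2}\int_0^1\psi(x,\la)\psi_n(x)\,dx$.

\begin{lem}\label{lem:G}
We have $G\in\mathcal G$ and $G(\la_n)=e_n\cos\la_ns$ for $n\ge1$. Moreover, $|G(\la)|\le\ka^Cr^2\rho^{-\nu}$ on $\mathbb R$, and so $\|G\|_{\mathcal G}\le\ka^Cr^2$.
\end{lem}

\begin{proof}
The fraction in \eqref{defG} is even in $\la$, real on $\mathbb R$, and equal to $1$ at $\la_n$. Its denominator is at least $1$. On compact sets it decays faster than any power of $n$, so the series converges locally uniformly. Orthogonality of the eigenfunctions gives $\Pi_n(\la_l)=\de_{nl}$, and the interpolation property follows.

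Let $\la$ be real. The imaginary parts of $\la_n$, $n\ge1$, are bounded, so the fraction is at most $C(1+|\rho-\rho_n|)^{-\nu-2}$ in modulus. By Lemma~\ref{lem:est}(ii), $|\Pi_n(\la)|\le\ka^C(\rho/\rho_n)^{\al_2-1}$. Since $\rho/\rho_n\le1+|\rho-\rho_n|$, the $n$-th term of the series is bounded by
$$
 \ka^Cr^2\rho^{-\nu}(1+|\rho-\rho_n|)^{-2}.
$$
Summation with the help of Lemma~\ref{lem:est}(i) gives the estimate. The partial sums have type at most $1+\de$ and are uniformly bounded on $\mathbb R$, so $G$ also has type at most $1+\de$.
\end{proof}

The next lemma is a division with remainder. It relies on the inequality $s>0$, that is, on $\zeta>1/2$.

\begin{lem}\label{lem:div}
There is a linear map $G\mapsto p^\sharp$ on $\mathcal G$, independent of $\ka$, with the following properties. The function $p^\sharp$ is real, $\supp p^\sharp\subset[\zeta-\de/2,1-\de/2]$, and $\|p^\sharp\|_{2m}\le C\|G\|_{\mathcal G}$. The remainder $G^\flat:=G+H[p^\sharp]\cos\la s$ satisfies
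\begin{equation}\label{flat}
 |G^\flat(\la)|\le C\|G\|_{\mathcal G}\,e^{(s+2\de)\iml},\qquad\la\in\mathbb C .
\end{equation}
\end{lem}

\begin{proof}
By the Paley-Wiener theorem, $\la G(\la)=\int_0^\iy F(t)\sin\la t\,dt$, where $F=0$ for $t>1+\de$ and $\|F\|_{\nu-2}\le C\|G\|_{\mathcal G}$. In the variable $t=2(1-x)$, a direct calculation gives
$$
 -\frac{\partial}{\partial x}\Psi^2=\Bigl(h_2+\al_2\frac{\partial}{\partial t}\Bigr)^2\frac{\sin\la t}{\la}.
$$
Suppose that $p^\sharp(x)=P(t)$, where $P\in W_2^{2m}$ has compact support in $(0,2)$. Put $Q=(h_2-\al_2\,d/dt)^2P$ for $t>0$, and extend $Q$ as an odd function. Then $\la H[p^\sharp](\la)=\frac12\int_0^\iy Q(t)\sin\la t\,dt$, whence
\begin{equation}\label{flat2}
 \la G^\flat(\la)=\int_0^\iy\Bigl(F(t)+\frac{Q(t-s)+Q(t+s)}4\Bigr)\sin\la t\,dt .
\end{equation}

The finite sum
$$
 Q_1(t)=-4\sum_{j\ge0}(-1)^jF\bigl(t+(2j+1)s\bigr),\qquad t>0,
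$$
vanishes for $t>1+\de-s$ and satisfies $Q_1(t-s)+Q_1(t+s)=-4F(t)$ for $t>s$. Let $P_1$ be the solution of $(h_2-\al_2\,d/dt)^2P_1=Q_1$ which vanishes for $t>1+\de-s$. Since $\nu-2+2\al_2=2m$, we have $\|P_1\|_{2m}\le C\|G\|_{\mathcal G}$. Define $P$ as the product of $P_1$ and a fixed smooth function which equals $0$ for $t\le\de$ and $1$ for $t\ge2\de$. Then $\supp P\subset[\de,1+\de-s]$, which is the required condition on $\supp p^\sharp$. Furthermore, $Q=Q_1$ for $t>2\de$. So the integrand in \eqref{flat2} vanishes for $t>s+2\de$, and \eqref{flat} follows.
\end{proof}

One more parameter is needed for the index $n=0$. Fix a smooth function $p_1\ge0$, $p_1\not\equiv0$, whose support in the variable $t=2(1-x)$ lies in $[\sigma-s+4\de,\sigma-s+5\de]\subset[\de,1+\de-s]$. The explicit form of $\Psi$ gives
\begin{equation}\label{p1}
 |H[p_1](\la)\cos\la s|\le C\rho\,e^{(\sigma+5\de)\iml},\qquad
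 H[p_1](\la_0)\cos\la_0s\ge c\ka^{-1}e^{\ka(\sigma+4\de)} .
\end{equation}
The constructions of this section are collected in the following map.

\begin{alg}\label{alg:1}
A pair $(u,p)\in\mathbb K$ is transformed into a pair $(\hat u,\hat p)$ in four steps.
\begin{enumerate}
\item Define $q$ by \eqref{defq}, the numbers $c_n,d_n$ by \eqref{defB}, and $\tau$ by \eqref{tau}.
\item Take $\mathcal E$ from Lemma~\ref{lem:mid} and put $\hat u=-\chi_0\mathcal E$, where $\chi_0$ is a fixed smooth function, supported in $J$ and equal to $1$ on $J_0$.
\item Define $G$ by \eqref{en} and \eqref{defG}, and take $p^\sharp$ and $G^\flat$ from Lemma~\ref{lem:div}.
\item Put $\hat p=p^\sharp+\beta p_1$, where $\beta\in\mathbb R$ is chosen so that the function
\begin{equation}\label{defA}
 A(\la):=-\eps\,\Omega(\la)\bigl(N_2(\la)\cos\la s+G^\flat(\la)+\beta H[p_1](\la)\cos\la s\bigr)
\end{equation}
satisfies $A(\la_0)=b_0c_0$.
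\end{enumerate}
\end{alg}

\begin{lem}\label{lem:fix}
For sufficiently large $\ka$, the map $(u,p)\mapsto(\hat u,\hat p)$ has a fixed point in $\mathbb K$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:est}(iii), \eqref{Omega}, \eqref{flat} and the inequalities $|c_0|<1$, $s\le\sigma$, we have
$$
 \Bigl|\frac{b_0c_0}{\eps\,\Omega(\la_0)}\Bigr|+|N_2(\la_0)\cos\la_0s|+|G^\flat(\la_0)|\le\ka^Ce^{\ka(\sigma+3\de)} .
$$
In view of \eqref{p1}, $\beta$ is uniquely defined and negligible. Lemmas~\ref{lem:G} and~\ref{lem:div} now give $\|\hat p\|_{2m}\le\ka^Cr^2\le r$, and Lemma~\ref{lem:mid} gives $\|\hat u\|_{2m+4}\le r^2$. So $\mathbb K$ is mapped into itself.

Fix such a $\ka$. The set $\mathbb K$ is convex and compact in $L_2(0,1)\oplus L_2(0,1)$, and convergence in $\mathbb K$ implies uniform convergence of the potentials \eqref{defq}. Hence $\la_n^2$, $\psi$, $g_n$, $b_n$, $d_n$ and $e_n$ depend continuously on $(u,p)$. By \eqref{estd}, the operator $\sum d_n(\cdot,g_n)g_n$ is continuous in the trace norm, so $\tau$ and $\hat u$ are continuous in the uniform norm. The terms of \eqref{defG} are even in $\la_n$, and so they are continuous too. The bounds in the proof of Lemma~\ref{lem:G} and dominated convergence show that $G$ is continuous in the norm of $\mathcal G$. Therefore $p^\sharp$, $\beta$ and $\hat p$ are continuous, and Schauder's theorem applies.
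\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let $(u,p)$ be a fixed point. By \eqref{flat}, \eqref{p1} and \eqref{defA}, $A\in\mathcal S_{\sigma+6\de}$. Since $p=p^\sharp+\beta p_1$, we can write
$$
 A(\la)=-\eps\,\Omega(\la)\bigl((N_2(\la)+H[p](\la))\cos\la s+G(\la)\bigr).
$$
By \eqref{bncn}, \eqref{en} and Lemma~\ref{lem:G}, $A(\la_n)=b_nc_n$ for $n\ge1$. For $n=0$ this holds by the choice of $\beta$. Thus both main equations \eqref{main} are satisfied, with $x_1=\xi-3\de$ and $x_2=\zeta+\de/2$.

By Lemma~\ref{lem:iso}, the potentials $q$ and $\tilde q=q-2(\ln\tau)''$ are isospectral, belong to $W_2^{2m}(0,1)\subset C^k[0,1]$, and coincide on $[0,x_1]\cup[x_2,1]$. On $J_0$ we have $u=-\mathcal E$, so $(\ln\tau)'=-2\ka$ and $\tilde q=q$ there as well. Hence $\tilde q=q$ outside $U$. Finally, $(\ln\tau)'=0$ on $[0,x_1]$, so
$$
 \int_{\xi-3\de}^{\xi+3\de}(\tilde q-q)\,dx=4\ka ,
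$$
and the potentials are distinct.
\end{proof}

\bigskip

{\large\bf 4. The case of analytic potentials}

\bigskip

In this section we prove Theorem~\ref{thm:gen}. Let $q$ be real-analytic on $[0,1]$. By \eqref{cd}, $c_n+d_n=c_n^2/(1+c_n)\ge0$. To use this positivity, we need test functions which give almost equal weights in the two sums \eqref{sumrule}. They come from the adiabatic invariant of equation \eqref{eqv}. We truncate its expansion at an order proportional to the frequency, a standard device for analytic systems (cf. \cite{Nei84}). The constants below do not depend on $N$ and $n$.

\begin{lem}\label{lem:adiab}
There is $C_1>|\la_0|$ with the following property. For every $N\ge1$ there exist even real polynomials $P_1,P_2$ such that, with $\Lambda=C_1N$, the numbers $I_{nj}=\ga_{nj}P_j(\la_n)$ satisfy
\begin{gather}\label{I1}
 |I_{n2}-I_{n1}|\le\Lambda^{2N+3},\qquad n\ge0,\\ \label{I2}
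 I_{n1}\ge c\la_n^{2N+2}\quad\text{if }\la_n^2\ge\Lambda^2,\qquad
 |I_{n1}|\le C\Lambda^{2N+2}\quad\text{if }\la_n^2<\Lambda^2 .
\end{gather}
\end{lem}

\begin{proof}
With $\mathcal K$ from \eqref{K}, put $R_0=1$ and
$$
 R_{j+1}(x)=\frac14\int_0^x\mathcal KR_j\,dt=\Bigl(qR_j-\frac14R_j''\Bigr)\Big|_0^x-\frac12\int_0^xq'R_j\,dt .
$$
Let $q$ be holomorphic in the complex $2\eta_0$-neighborhood of $[0,1]$, and let $D_j$ be the neighborhood of radius $\eta_0(1-j/(N+2))$. Cauchy's inequalities give $\sup_{D_{j+1}}|R_{j+1}|\le CN^2\sup_{D_j}|R_j|$ for $j\le N$. Consequently, with $M=C_2N$ and a suitable constant $C_2\ge1$,
\begin{equation}\label{Rj}
 |R_j^{(i)}(x)|\le M^{2j+i},\qquad 0\le x\le1,\quad 0\le j\le N+1,\quad i=0,1,2 .
\end{equation}

The function $R=\sum_{j=0}^NR_j(x)\la^{2N-2j}$ satisfies $\mathcal KR-4\la^2R'=4R_{N+1}'$. For a solution $y$ of \eqref{eqv}, put
$$
 I(x)=Ry'^2-R'yy'+\bigl(\tfrac12R''+(\la^2-q)R\bigr)y^2 .
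$$
Differentiation gives $I'=-\frac12(\mathcal KR-4\la^2R')y^2=-2R_{N+1}'y^2$. Let $P_1(\la)$ be the value $I(0)$ for $y=\vv$, and let $P_2(\la)$ be the value $I(1)$ for $y=\psi$. For $y=g_n$ we then have $I(0)=I_{n1}$ and $I(1)=I_{n2}$. Hence $|I_{n2}-I_{n1}|\le2M^{2N+3}$, which gives \eqref{I1} if $C_1\ge2C_2$.

Since $R(0,\la)=\la^{2N}$, we have $P_1=\la^{2N}$ for $\al_1=0$. For $\al_1=1$, it follows from \eqref{Rj} that
$$
 |P_1(\la)-\la^{2N+2}|\le C\sum_{j=0}^NM^{2j+2}|\la|^{2N-2j}.
$$
If $C_1/C_2$ is large enough, the right-hand side is at most $\frac12\max\{|\la|,\Lambda\}^{2N+2}$. Together with the two-sided bounds for $\ga_{n1}\rho_n^{2\al_1-2}$, this proves \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\tilde q\in L_2(0,1)$ be isospectral to the analytic potential $q$ and coincide with it on $(0,a)\cup(1-a,1)$. Define $c_n,d_n$ as in Lemma~\ref{lem:sum}. The numbers $1+c_n$ lie between two positive constants. Take $\Omega$ from \eqref{Omega} with $\de=a$, and let $0<\eta\le1$. Apply the two equalities \eqref{sumrule} to $\Omega(\eta\la)P_1(\la)$ and $\Omega(\eta\la)P_2(\la)$, respectively, and add them. By \eqref{cd}, we obtain
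\begin{equation}\label{squares}
 \sum_{n=0}^\iy\Omega(\eta\la_n)\frac{I_{n1}c_n^2}{1+c_n}=\sum_{n=0}^\iy\Omega(\eta\la_n)\frac{(I_{n2}-I_{n1})c_n}{1+c_n}.
\end{equation}
There are $O(\Lambda)$ indices with $\la_n^2<\Lambda^2$. By Lemma~\ref{lem:adiab}, they contribute $O(\Lambda^{2N+4})$ to both sides. For the other indices, $0\le\Omega(\eta\la_n)\le1$ and
$$
 |(I_{n2}-I_{n1})c_n|\le\frac{I_{n1}c_n^2}{2}+\frac{\Lambda^{4N+6}}{2I_{n1}}\le\frac{I_{n1}c_n^2}{2}+\frac{C\Lambda^{2N+6}}{\la_n^2}.
$$
Substituting this into \eqref{squares} and letting $\eta\to0$, we get
$$
 \la_n^{2N+2}c_n^2\le C(C_1N)^{2N+6}\qquad\text{whenever }\ \la_n\ge C_1N .
$$
For large $n$, take $N$ equal to the integer part of $\la_n/(eC_1)$. Then $c_n^2\le C\la_n^4e^{-2N}$, so $c_n$ decays exponentially.

Consequently, the even function $\Phi(t)=\sum_n\ga_{n1}c_n\cos\la_nt$ is real-analytic on $\mathbb R$. By \eqref{sumrule}, it is orthogonal to all even test functions supported in $(-2a,2a)$. So $\Phi$ vanishes near $0$, and hence identically. The finitely many coefficients with $\la_n^2<0$ vanish by comparison of the growth rates as $t\to\iy$. The others vanish by the uniqueness of the Fourier coefficients of an almost periodic function. Thus $\tilde\ga_{n1}=\ga_{n1}$ for all $n$. By Marchenko's theorem, the eigenvalues and these weight numbers determine the potential (see \cite{Mar86,FY01}). Hence $\tilde q=q$.

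For the second assertion, denote by $\mathcal F_j$, $j\ge3$, the set of $q\in L_2(0,1)$ for which there is an isospectral potential $\tilde q$ with
$$
 \|\tilde q\|_{L_2}\le j,\qquad \tilde q=q\ \text{ on }(0,1/j)\cup(1-1/j,1),\qquad
 \max_{0\le x\le1}\Bigl|\int_0^x(\tilde q-q)\,dt\Bigr|\ge\frac1j .
$$
A potential is determined from the endpoints exactly when it belongs to none of the sets $\mathcal F_j$. Each $\mathcal F_j$ is closed. Indeed, if a sequence from $\mathcal F_j$ converges in $L_2$, then the corresponding potentials $\tilde q$ have a weakly convergent subsequence. Weak convergence implies uniform convergence of the primitives and convergence of each eigenvalue, so all the conditions hold in the limit. By the first assertion, no $\mathcal F_j$ contains a polynomial. Thus the complement of $\bigcup_j\mathcal F_j$ is a $G_\de$-set which contains all polynomials, and so it is dense.
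\end{proof}

\begin{example}
Take the Dirichlet conditions and
$$
 U=(0.10,\,0.11)\cup(0.70,\,0.71),\qquad E=[0,1]\setminus U .
$$
The derivative of $\la_n^2$ at $q=0$ in a direction $f$ equals $\int_0^1f(x)(1-\cos2\pi(n+1)x)\,dx$. All these derivatives vanish only if $f(x)=-f(1-x)$. Since $U$ does not meet its mirror image, the linearization of Inverse Problem~\ref{ip:1} at zero has at most one solution. By Theorem~\ref{thm:gen}, the solution of the nonlinear problem is unique for all analytic potentials and for a generic potential. Nevertheless, by Theorem~\ref{thm:non}, there are two different $C^k$-potentials with the same spectrum which coincide on the set $E$ of measure $0.98$.
\end{example}

\end{document}
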